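\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{Th}{Theorem}
\newtheorem{Def}{Definition}
\newtheorem{Prop}{Proposition}
\newtheorem{Cor}{Corollary}
\newtheorem{Lemma}{Lemma}
\renewenvironment{proof}{\noindent{\bf Proof.}}{\hfill$\blacksquare$\par\medskip}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\renewcommand{\L}{\mathbb{L}}
\newcommand{\indic}{\mathbf{1}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\be}{\beta}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\varphi}
\newcommand{\tp}{\tilde\varphi}
\newcommand{\hb}{\hat\beta}
\newcommand{\tb}{\tilde\beta}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\up}{\uparrow}
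\newcommand{\dn}{\downarrow}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\Err}{Err}
\DeclareMathOperator{\Crit}{Crit}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator*{\med}{median}
\numberwithin{equation}{section}

\title{Optimal data-driven calibration of thresholding and other local rules
for Poisson intensity estimation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The wavelet thresholding rule of Reynaud-Bouret and Rivoirard estimates a
Poisson intensity on the real line and depends on a parameter $\gamma$. We
construct a data-driven parameter whose risk is asymptotically equivalent to
that of an oracle who chooses $\gamma$ knowing both the intensity and the data.
The leading constant is one and there is no remainder term. The result holds for
every non-zero intensity in $\L_1\cap\L_2$, with no condition on its smoothness,
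its support or its supremum. The main tool is a random correction of counts that
compensates locally for the points set aside for validation. It also gives an
oracle inequality, with leading constant arbitrarily close to one, for any
finite family of local rules. These rules need no regularity, and the benchmark
is their risk on the whole sample. Two lower bounds complete the study. Every
deterministic choice of $\gamma$ loses a factor $\log n$ on some bounded
intensity, and the oracle inequality fails for non-local rules, whatever the
leading constant.
\end{abstract}

\noindent{\bf Keywords } Calibration, Cross-validation, Oracle inequalities,
Poisson process, Sample amplification, Wavelet thresholding

\medskip
\noindent{\bf Mathematics Subject Classification (2020)} 62G05 62G20

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
This paper is about tuning estimators of the intensity of a Poisson process.
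Many such estimators are available, among them the kernel and histogram rules of
Rudemo \cite{rud}, the corrected thresholds of Kolaczyk \cite{kol} and the
penalized piecewise polynomials of Willett and Nowak \cite{wn}. Our starting
point is the thresholding rule of Reynaud-Bouret and Rivoirard \cite{rr,rr2},
which requires no bound on the intensity and no knowledge of its support. Its
performance is governed by one parameter, whose best value depends on the
signal. We show that the data can always replace the knowledge of this value. We
first recall the rule, and we then explain where the difficulty lies.

\subsection{A brief description of the thresholding rule}\label{desc}
Let $N$ be a Poisson process on $\R$ with mean measure $nf(x)dx$. The integer
$n\geq3$ is known and the non-negative function $f\in\L_1\cap\L_2$ is to be
estimated. In asymptotic statements, $f$ is fixed and $n\to\infty$.

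We use the Haar basis or one of the biorthogonal spline bases of \cite{cdf}
considered in \cite{rr}. The analysis functions $\p_\la$ are indexed by
$\la=(j,k)$, with $j\geq-1$ and $k\in\Z$:
$$\p_{-1,k}=\indic_{[k,k+1)},\qquad \p_{j,k}(x)=2^{j/2}\psi(2^jx-k)\quad(j\geq0).$$
The wavelet $\psi$ is constant on each interval $[i/2,(i+1)/2)$, $i\in\Z$, and
is non-zero on a finite number $q$ of them. The corresponding intervals for
$\p_\la$ are called its \emph{cells}, and $\p_{-1,k}$ has the single cell
$[k,k+1)$. The reconstruction functions $\tp_\la$ are generated in the same way
by two bounded compactly supported functions, and $(\p_\la)$ and $(\tp_\la)$ are
dual Riesz bases of $\L_2$. Thus $f=\sum_\la\be_\la\tp_\la$ with
$\be_\la=\int\p_\la f$.

Let $2^{j_0}\leq n<2^{j_0+1}$, $\Gamma_n=\{(j,k):j\leq j_0\}$ and
$c_\la=\norm{\p_\la}_\infty$. For $\ga\geq0$, set
$$\hb_\la=\frac1n\int\p_\la\,dN,\qquad \hat V_\la=\frac1{n^2}\int\p_\la^2\,dN,\qquad
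\tilde V_\la=\hat V_\la+\frac{c_\la}{n}\sqrt{2\ga\hat V_\la\log n}
+\frac{3\ga c_\la^2\log n}{n^2}.$$
The estimator of \cite{rr} is $\tilde f_{n,\ga}=\sum_\la\tb_{\la,\ga}\tp_\la$, where
\begin{equation}\label{rule}
\tb_{\la,\ga}=\hb_\la\indic_{\{|\hb_\la|\geq\eta_{\la,\ga}\}}\indic_{\{\la\in\Gamma_n\}},
\qquad
\eta_{\la,\ga}=\sqrt{2\ga\tilde V_\la\log n}+\frac{\ga c_\la\log n}{3n}.
\end{equation}
We measure its error by
$$\Err_n(\ga)=\sum_\la(\tb_{\la,\ga}-\be_\la)^2 .$$
For the Haar basis, this is exactly $\norm{\tilde f_{n,\ga}-f}_2^2$. For the
other bases, the two losses are equivalent up to constants, and we follow the
numerical study of \cite{rr} in calibrating the loss on the coefficients.

\subsection{The calibration issue}
It is proved in \cite{rr,rr2} that any $\ga>1$ achieves the ideal keep-or-kill
risk up to a factor of order $\log n$, that $\ga<1$ gives a poor rate for
$f=\indic_{[0,1]}$, and that $\ga>12$ gives poor constants. The simulations of
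\cite{rr} show, however, that the best value is below $0.8$ for irregular
signals. Arlot \cite[Section 8.5.2]{arl} reviews these results in connection
with the minimal penalties of Birg\'e and Massart \cite{bm}. They leave open
whether the best $\ga$ for the signal at hand can be found from the data.

The model for a positive answer is the theorem of Stone \cite{sto}: for every
bounded density, the cross-validated kernel estimator is asymptotically as good
as the best bandwidth. For thresholding, sharp results have been obtained in the
homoscedastic Gaussian model, by unbiased risk estimation \cite{dj} and by
control of the false discovery rate \cite{abdj}. The closest to ours is due to
Jiang and Zhang \cite{jz}. For a sparse vector of $n$ means with unit noise,
they show that soft thresholding at the false discovery rate level, possibly
slightly inflated, is asymptotically as good as the best soft threshold. When
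the minimal risk is of larger order than $\log n$, this remains true if the best
threshold may depend on the data. Their conditions exclude hard thresholding.

One may try to validate $\ga$ on a part of the sample. For Poisson data,
independent parts are obtained by thinning \cite{kin,neu,olt}. Two obstacles
then appear. First, the general oracle inequalities for cross-validation
\cite{ac,vdv} compare the selected estimator with the best one \emph{trained on
the reduced sample}. Similarly, the estimate of Oliveira, Lei and Tibshirani
\cite{olt} is unbiased for the error at a reduced intensity. To return to the
original problem, one must show that the missing points do not matter, and this
is not clear for discontinuous rules. Indeed, Hall and Penev \cite{hp} showed
that a direct use of cross-validation can fail for non-linear wavelet
estimators. Secondly, validating $M$ estimators leaves a remainder of order at
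least $\norm{f}_\infty\log(M)/n$ in the usual bounds. This is infinite for
unbounded signals, and it exceeds the whole risk for simple ones.

\subsection{Our results}
Our main result is Theorem \ref{main}. It provides an explicit data-driven
parameter $\hat\ga$ such that, \emph{for every non-zero intensity
$f\in\L_1\cap\L_2$},
\begin{equation}\label{ratio}
\lim_{n\to\infty}\ \frac{\E[\Err_n(\hat\ga)]}{\E[\inf_{\ga\geq0}\Err_n(\ga)]}=1 .
\end{equation}
Both errors are computed with the whole sample, and the infimum is inside the
expectation. So, no other method of choosing $\ga$ can do better to first order
on any signal, even a method that knows $f$. By contrast, Theorem \ref{determ}
shows that for every deterministic sequence $(\ga_n)$, the ratio reaches the
order $\log n$ on some bounded signal.

The first obstacle is removed for a much wider class of estimators. We call a
rule \emph{local} if its value at each point is a function of a small number of
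counts. Proposition \ref{restore} shows how to correct the counts of a thinned
process so that the mean of any bounded non-negative function of them is
preserved, up to a factor close to one and a negligible error. This is a form of
sample amplification, a notion due to Axelrod, Garg, Sharan and Valiant
\cite{agsv}, studied in Poisson models in \cite{aghsv}, and recently applied to
the estimation of data-dependent probabilities in \cite{fkmt}. In
\cite{agsv,aghsv}, the whole sample is imitated in total variation, which for
Poisson data allows one to add only $O(\sqrt n)$ points. We imitate a few counts
at a time, with a multiplicative error, and this compensates for $n/(\log n)^2$
missing points when the number of counts is bounded. Theorem \ref{local} then
gives an oracle inequality with leading constant $1+\delta$ for arbitrary local
rules, relative to their risk on the whole sample. Theorem \ref{nonlocal} shows
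that no procedure achieves this for all rules.

The second obstacle is removed by using the form of the thresholds. The risk is
the sum of a term that increases slowly with $\ga$ and a term that decreases
very fast. When the risk is too small to be estimated precisely, it is therefore
enough to locate the smallest reasonable $\ga$ and to move slightly to its
right. In this regime the minimal and the optimal parameters coincide
asymptotically, as the experiments reviewed in \cite{arl} suggest.

The numerical constants in our procedures are chosen to keep the proofs short.
We make no claim about their suitability for small samples.

\subsection{Overview of the paper}
Section \ref{seclocal} introduces local rules and states the general oracle
inequality. Section \ref{secnonlocal} deals with non-local rules. The choice of
$\ga$ is the subject of Section \ref{secgamma}. The theorems are proved in
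Section \ref{proofs}, and the probabilistic tools in Section \ref{tools}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Local rules and oracle inequalities}\label{seclocal}
Throughout the paper, $\NN=\{0,1,\dots\}$, the sum of the coordinates of a
non-negative vector $x$ is denoted $|x|$, and
$$L=\lceil20\log n\rceil .$$

\begin{Def}
An estimator $\hat f$ is $K$-local if
$$\hat f(x)=\Phi\big(x;N(I_1(x)),\dots,N(I_K(x))\big),\qquad x\in\R,$$
where $I_1(x),\dots,I_K(x)$ are deterministic disjoint subsets of $[x-n,x+n]$,
and the maps $\Phi$ and $(x,y)\mapsto\indic_{I_i(x)}(y)$ are measurable.
\end{Def}

Nothing else is required of $\Phi$. The estimator $\tilde f_{n,\ga}$ is
$O(\log n)$-local. So is any rule that estimates each $\be_\la$,
$\la\in\Gamma_n$, by a function of the counts on the cells of $\p_\la$, and any
pointwise selection among $O(\log n)$ box kernel estimators based on their
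values. Thresholding by blocks of $\log n$ neighbouring coefficients is
$O((\log n)^2)$-local. Our procedures use three operations, which depend on a
number $\e\in(0,1]$ and an odd integer $B$. We write $p=e^{-\e}$.

\paragraph{Splitting.} Each point of $N$ is sent, independently, to $N'$ with
probability $p$ and to each of $N_1,\dots,N_B$ with probability $(1-p)/B$. These
are independent Poisson processes \cite{kin}.

\paragraph{Restoration.} A count $x$ of $N'$ is \emph{restored} as follows. If
$x<4L$, it is left unchanged. Otherwise, it is replaced by the number of
independent trials, with success probability $p$, needed to obtain $x$
successes. Small counts are left alone because, on an unbounded domain, one must
not create clusters in the many regions where the intensity is low.

\begin{Prop}\label{restore}
Let $\mu\in[0,\infty)^K$. Let $X$ and $X'$ have independent Poisson coordinates,
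with mean vectors $\mu$ and $p\mu$. Let $Y$ be obtained by restoring the
coordinates of $X'$ independently. Then, for every $\phi:\NN^K\to[0,1]$, with
$r=2|\mu|n^{-10}$,
$$e^{-9KL\e}\big(\E\phi(X)+r\big)\leq\E\phi(Y)+r\leq e^{9KL\e}\big(\E\phi(X)+r\big).$$
\end{Prop}

The factor $e^{9KL\e}$ depends neither on $\mu$ nor on $\phi$.

\paragraph{Comparison.} Let $\mathcal G$ be a finite subset of a Hilbert space,
and let $Z_1,\dots,Z_B$ be random linear forms computed from $N_1,\dots,N_B$. For
$g\in\mathcal G$, set
\begin{equation}\label{crit}
\Crit(g)=\max_{g'\in\mathcal G}\Big\{\norm{g}^2-\norm{g'}^2-2\med_{1\leq b\leq B}Z_b(g-g')\Big\}.
\end{equation}
This is the median-of-means criterion of Lecu\'e and Lerasle \cite{ll}, related
to the tournaments of Lugosi and Mendelson \cite{lm}.

\medskip
Now let $\hat f_1,\dots,\hat f_M$ be $K$-local rules and let $\delta\in(0,1]$.
Take $\e=\delta/(36KL)$, and let $B$ be the smallest odd integer with
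$B\geq16\log M+32\log n$. For each $m$ and $x$, evaluate the $m$th rule at $x$
on the restored counts of $N'$, clip the result to $[0,n]$, and average over the
restoration. This defines a function $g_m$ depending on $N'$ only. Replace it by
$0$ if it is not in $\L_2$, and by its projection on $\{\norm{g}_2\leq n\}$
otherwise. Finally, let $\hat f$ minimize (\ref{crit}) over $\{g_1,\dots,g_M\}$,
with
\begin{equation}\label{Zb}
Z_b(h)=\frac{B}{(1-p)n}\int h\,dN_b .
\end{equation}

\begin{Th}\label{local}
There is an absolute constant $C$ such that, for every intensity $f$ with
$\norm{f}_1\leq n$ and $\norm{f}_\infty\leq n$,
$$\E\norm{\hat f-f}_2^2\leq(1+\delta)\min_{1\leq m\leq M}\E\norm{\hat f_m-f}_2^2
+C\norm{f}_\infty\frac{K\log n\,\log(nM)}{\delta^2n}+\frac{C}{n^2}.$$
\end{Th}

The rules on the right-hand side use all the points of $N$. The procedure uses
neither $\norm{f}_\infty$ nor the support of $f$. Since $M$ enters through its
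logarithm, many parameters can be calibrated at once. For instance, fix a finite
list of bases as in Section \ref{desc}. Let $\mathcal T_n$ be the set of all
rules (\ref{rule}) with any basis of the list and with a separate parameter
$\ga_j\in[0,\infty]$ at each level, where $\ga_j=\infty$ removes the level.

\begin{Cor}\label{cor}
For every $\delta\in(0,1]$, there is an estimator $\hat f$ such that, for every
bounded intensity $f\in\L_1$ and for $n$ large enough, depending only on $f$ and
the list,
$$\E\norm{\hat f-f}_2^2\leq(1+\delta)\inf_{\tilde f\in\mathcal T_n}\E\norm{\tilde f-f}_2^2
+C(1+\norm{f}_\infty)\frac{(\log n)^4}{\delta^2n},$$
where $C$ depends only on the list of bases.
\end{Cor}

This covers the choices of the basis and of the finest level (up to $j_0$),
which are left to the practitioner in \cite{rr}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
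\section{Study of non-local rules}\label{secnonlocal}
One might expect that setting aside a small fraction of the points is harmless
for any estimator, and that locality is only a convenience. This is not so.

\begin{Th}\label{nonlocal}
There is an absolute constant $c>0$ with the following property. For $n$ large
enough and every $M\geq1$, there exist estimators $\hat f_1,\dots,\hat f_M$ such
that every estimator $\hat f$, possibly randomized, satisfies
$$\E\norm{\hat f-f}_2^2\geq cM\min_{1\leq m\leq M}\E\norm{\hat f_m-f}_2^2+cn^{-4/5}$$
for some intensity $f$ with $0\leq f\leq\indic_{[0,1]}$.
\end{Th}

So, for arbitrary rules, there is no oracle inequality with a fixed leading
constant and a remainder of order $1/n$ up to logarithmic factors. The
estimators built in the proof are $K$-local for some $K\leq n$. Hence the factor
$K$ in Theorem \ref{local} cannot be replaced by $K^\alpha$ with $\alpha<1/5$.
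We do not know the best exponent.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{How to choose $\gamma$ from the data}\label{secgamma}
We return to the rule (\ref{rule}). We first measure the cost of fixing $\ga$ in
advance.

\begin{Th}\label{determ}
Consider the Haar basis. For every deterministic sequence $(\ga_n)$ of
non-negative numbers, there is an intensity $f$, supported by $[0,1]$ and with
values in $[1/2,3/2]$ there, such that
$$\limsup_{n\to\infty}\ \frac{1}{\log n}\,
\frac{\E[\Err_n(\ga_n)]}{\inf_{\ga\geq0}\E[\Err_n(\ga)]}>0 .$$
\end{Th}

We now define $\hat\ga$. Let $\ga_{\max}=32qL/\log n$. We call \emph{finest
cells} the dyadic intervals of length $2^{-j_0-1}$, and we denote by $\hat\Psi$
the largest number of points of $N$ in a finest cell.
\begin{enumerate}
\item Split $N$ with $\e=L^{-2}$ and $B=10L+1$.
\item For each $\la\in\Gamma_n$, restore the counts of $N'$ on the cells of
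$\p_\la$. The restorations are independent for distinct $\la$, even when cells
overlap. Let $g_\ga\in\ell_2$ be the sequence (\ref{rule}) computed with these
counts in place of those of $N$, and with the same $n$.
\item The set $\{g_\ga:0\leq\ga\leq\ga_{\max}\}$ is finite. Compute
$\Crit(g_\ga)$ on this set, with
$$Z_b(h)=\frac{B}{(1-p)n}\sum_{\la\in\Gamma_n}h_\la\int\p_\la\,dN_b .$$
\item Call $\ga\in[0,\ga_{\max}]$ \emph{admissible} if
$$\Crit(g_\ga)\leq\min\Crit+\tau,\qquad\mbox{where }\ \tau=L^{21/5}\,\frac{\hat\Psi+L}{n}.$$
\item Let $\check\ga$ be the infimum of the admissible values. If
$(1+L^{-4/5})\check\ga$ is admissible, take it as $\hat\ga$. Otherwise, take the
largest minimizer of $\ga\mapsto\Crit(g_\ga)$.
\end{enumerate}
The final estimator is $\tilde f_{n,\hat\ga}$, computed with all the points of $N$.

\begin{Th}\label{main}
There is a constant $C$, depending only on the basis, such that for every
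non-zero intensity $f\in\L_1(\R)\cap\L_2(\R)$ and for $n$ large enough,
$$\E\big[\Err_n(\hat\ga)\big]\leq\Big(1+\frac{C}{(\log n)^{1/5}}\Big)\,
\E\Big[\inf_{\ga\geq0}\Err_n(\ga)\Big].$$
\end{Th}

This gives (\ref{ratio}). The rank from which the inequality holds may depend on
$f$. The assumptions are those under which \cite{rr} obtains an oracle
inequality with a logarithmic factor. In particular, the theorem covers
unbounded signals, signals whose risk tends to zero arbitrarily slowly, and
signals such as $\indic_{[0,1]}$ in the Haar basis, whose risk is of order
$1/n$. In the last case, the cost of calibration is $o(1/n)$, although the
tolerance $\tau$ is much larger than the risk itself. This is the purpose of the
fifth step.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proofs of the results}\label{proofs}
Proposition \ref{restore} and Lemmas \ref{tails} and \ref{mom} are proved in
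Section \ref{tools}, independently of the present section. The $i$th coordinate
vector is denoted $\ee_i$.

\subsection{Proof of Theorem \ref{local}}
Fix $m$ and $x$, and let $\bar\Phi$ be the function defining $\hat f_m(x)$,
clipped to $[0,n]$. We apply Proposition \ref{restore} to
$\phi=(\bar\Phi-f(x))^2/n^2$. Clipping and averaging do not increase the mean
squared error. So, before the projection,
$$\E(g_m(x)-f(x))^2\leq e^{\delta/4}\,\E(\hat f_m(x)-f(x))^2+2n^{-7}\int_{x-n}^{x+n}f .$$
Since $\norm{f}_2\leq n$, the projection does not increase the distance to $f$
either. Integrating in $x$, we obtain
\begin{equation}\label{train}
\E\norm{g_m-f}_2^2\leq(1+\delta/3)\,\E\norm{\hat f_m-f}_2^2+4n^{-5}.
\end{equation}
The variable (\ref{Zb}) has mean $\int hf$ and variance at most
$\sigma^2\norm{h}_2^2$, with $\sigma^2=2B\norm{f}_\infty/(\e n)$. We apply Lemma
\ref{mom} conditionally on $N'$, with $\theta=\delta/8$, both to $\hat f$ and to
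the $g_m$ closest to $f$. Outside an event of probability
$M^2e^{-B/8}\leq n^{-4}$,
$$(1-\theta)\norm{\hat f-f}_2^2\leq(1+\theta)\min_m\norm{g_m-f}_2^2+40\sigma^2/\theta .$$
In all cases $\norm{\hat f-f}_2^2\leq4n^2$. We conclude by (\ref{train}), since
$(1+\theta)/(1-\theta)\leq1+\delta/3$ and $(1+\delta/3)^2\leq1+\delta$.

\subsection{Proof of Corollary \ref{cor}}
At a point $x$, only $O(\log n)$ functions $\tp_\la$ with $\la\in\Gamma_n$ are
non-zero. Their cells lie within a bounded distance of $x$ and are unions of
$O(\log n)$ disjoint intervals. So, the rules of $\mathcal T_n$ are
$O(\log n)$-local.

When $\card(N)\leq n^2$, the parameter $\ga_j$ matters only through the set of
count vectors in $\{0,\dots,n^2\}^q$ that it keeps. These sets are nested, so
there are at most $(n^2+1)^q+1$ of them. Hence there are $M$ rules of
$\mathcal T_n$, with $\log M\leq C(\log n)^2$, such that every rule of
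$\mathcal T_n$ coincides with one of them on $\{\card(N)\leq n^2\}$. Moreover,
\begin{equation}\label{crude}
\sum_{\la\in\Gamma_n}\hb_\la^2\leq C\sum_{j=-1}^{j_0}\frac{2^j\card(N)^2}{n^2}
\leq\frac{C\card(N)^2}{n}.
\end{equation}
So, all the losses are at most $2\norm{f}_2^2+C\card(N)^2/n$, and the event
$\{\card(N)>n^2\}$ contributes at most $n^{-2}$ to the risks for $n$ large. It
remains to apply Theorem \ref{local} to these $M$ rules.

\subsection{Proof of Theorem \ref{nonlocal}}
Let $T$ be the largest integer with $2T^5\log T\leq n$, and let
$h=2T^5\log(T)/n$. For $n$ large, $1/2\leq h\leq1$. Cut $[0,1]$ into $T^5$ equal
intervals, labelled by the triples $(i,a,b)$ with $i\in\Z/T\Z$ and
$1\leq a,b\leq T^2$. A \emph{cycle} is a map $\omega:\Z/T\Z\to\{1,\dots,T^2\}$,
and its intervals are those labelled $(i,\omega_i,\omega_{i+1})$. Let $f_\omega$
vanish on these $T$ intervals and be equal to $h$ on the rest of $[0,1]$. Set
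$\Delta=h^2T^{-4}\geq n^{-4/5}/4$. Then
$\norm{f_\omega-f_{\omega'}}_2^2\leq2\Delta$, with equality if the cycles are
\emph{disjoint}, that is, if $\omega_i\neq\omega'_i$ for all $i$.

Draw $\omega$ uniformly. Under $f_\omega$, the intervals not in $\omega$ are
empty independently, with probability $T^{-2}$. Call a cycle \emph{open} if all
its intervals are empty, and let $Q$ be the number of open cycles. All the
$f_\omega$ have the same integral, so the posterior distribution is uniform on
the open cycles.

Fix disjoint cycles $\omega$ and $\omega'$. After relabelling, $\omega\equiv1$
and $\omega'\equiv2$. Let $P_1$ be the $T^2\times T^2$ matrix with all entries
equal to $T^{-2}$, and let $P_2=\mathrm{diag}(1,1,0,\dots,0)$. Given that
$\omega'$ is open, the interval $(i,a,b)$ is empty with probability at most
$(P_1+P_2)_{ab}$. The matrices $P_1$ and $P_2$ are orthogonal projections, and
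the non-zero eigenvalues of their sum are $1$ and $1\pm\sqrt2/T$. Therefore
$$\E_\omega[Q]\leq\E_\omega[Q\mid\omega'\mbox{ open}]\leq
\mathrm{tr}\big((P_1+P_2)^T\big)\leq3e^{\sqrt2}\leq13 .$$
The Bayes risk is half the mean squared distance between $f_\omega$ and a
posterior draw. There are $(T^2-1)^T$ cycles disjoint from $\omega$, and each is
open with probability $T^{-2T}$. By Jensen's inequality, the Bayes risk is at
least
$$\Delta\sum_{\omega'\ \mathrm{disjoint\ from}\ \omega}
T^{-2T}\,\E_\omega[Q^{-1}\mid\omega'\mbox{ open}]
\geq\frac{\Delta(1-T^{-2})^T}{13}\geq\frac{\Delta}{26}.$$

Now give each cycle an independent uniform colour in $\{1,\dots,M\}$. Let
$\hat f_m=f_{\omega'}$, where $\omega'$ is the first open cycle of colour $m$,
and $\hat f_m=0$ if there is none. If $m$ is the colour of $\omega$, then
$\hat f_m=f_\omega$ unless another open cycle has this colour. On average over
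the colouring, this has probability at most $13/M$. So, for some colouring, the
average over $\omega$ of $\min_m\E_\omega\norm{\hat f_m-f_\omega}_2^2$ is at most
$26\Delta/M$. With $c=1/(26\cdot52)$, the inequality of the theorem holds on
average over $\omega$, hence for some $\omega$.

\subsection{Thresholds in terms of counts}\label{notation}
In the rest of Section \ref{proofs}, $C$ and $c$ denote positive constants that
depend only on the basis, and $n$ is large enough, depending on $f$ and the
basis.

For $\la\in\Gamma_n$, write $\p_\la=c_\la\sum_ia_i\indic_{I_i}$, where the $I_i$
are the cells. We have $a\leq|a_i|\leq1$ for a constant $a>0$, and the vector
$(a_i)$ is the same for all $\la$ with $j\geq0$. Let $X_\la=(N(I_i))_i$, let
$\mu$ be its mean, and set
$$S(x)=\sum_ia_ix_i,\qquad W(x)=\sum_ia_i^2x_i,\qquad s=S(\mu),\qquad m=|\mu| .$$
The dependence on $\la$ is omitted when there is no ambiguity. We have
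$\hb_\la=c_\la S(X_\la)/n$ and $\be_\la=c_\la s/n$. With $u=\ga\log n$, the
threshold is $\eta_{\la,\ga}=c_\la\,t(u,W(X_\la))/n$, where
$$t(u,w)=\sqrt{2u\big(w+\sqrt{2uw}+3u\big)}+\frac u3 .$$
For $\theta\geq1$, we have
\begin{gather}
\max\big(\sqrt{2uw},\ \sqrt{uw}+2u\big)\leq t(u,w)\leq\sqrt{2uw}+3u,\label{t1}\\
\sqrt\theta\,t(u,w)\leq t(\theta u,w)\leq\theta\,t(u,w),\qquad
0\leq\partial_wt(u,w)\leq\sqrt{u/(2w)}.\label{t2}
\end{gather}
The last bound follows from $w+\sqrt{2uw}+3u=(\sqrt w+\sqrt{u/2})^2+5u/2$, and
the others are immediate. A vector $x$ is \emph{kept at $u$} if
$|S(x)|\geq t(u,W(x))$, and \emph{killed at $u$} otherwise. If $x$ is kept at
$u$, then
\begin{equation}\label{kept}
2u\leq t(u,W(x))\leq|S(x)|\leq\min\big(|x|,\,W(x)/a\big).
\end{equation}

\subsection{Proof of Theorem \ref{determ}}
Suppose first that $\ga_n\leq1/2$ for infinitely many $n$, and take
$f=\indic_{[0,1]}$. By Theorems 1 and 3 of \cite{rr},
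$\E[\Err_n(2)]=O(\log(n)/n)$ and $\E[\Err_n(1/2)]\geq cn^{-\delta}$ for some
$\delta<1$. For $\ga=1/2$, the only non-zero coefficient contributes
$O(\log(n)/n)$ to the risk. The contribution of the zero coefficients is
non-increasing in $\ga$. So $\E[\Err_n(\ga_n)]\geq cn^{-\delta}/2$ for infinitely
many $n$, which is enough.

Suppose now that $\ga_n>1/2$ for all large $n$. We take
$$f=\indic_{[0,1]}+\sum_{i\geq1}\alpha_i2^{-j_i/2}\sum_{0\leq k<2^{j_i}}\p_{j_i,k},$$
with parameters defined recursively from $\alpha_1=1/4$ and $n_0=1$. Given
$\alpha_i$ and $n_{i-1}$, choose a power of two $n_i\geq8$ and write
$\ell_i=\log n_i$. Let $m_i$ be the power of two with
$\ell_i/8\leq\alpha_i^2m_i<\ell_i/4$. Set $2^{j_i}=n_i/m_i$ and
$\alpha_{i+1}=\alpha_i/\ell_i$. We take $n_i$ so large that
$$2^{j_i}>n_{i-1}\qquad\mbox{and}\qquad n_i^{-1/200}+n_{i-1}\ell_i^2/n_i\leq1/m_i .$$
Since $\sum_i\alpha_i\leq1/2$, the values of $f$ on $[0,1]$ lie in $[1/2,3/2]$.

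Let $n=n_i$ and $y=\sqrt{\ell_im_i}$, and note that $m_i\geq2\ell_i$. A
coefficient of level $j_i$ supported by $[0,1]$ has
$s=\alpha_im_i\in[y/\sqrt8,\,y/2]$ and $|\mu|\in[m_i/2,3m_i/2]$. By Chebyshev's
inequality, with probability at least $1-C/\ell_i$,
$$0.4\,m_i\leq W\leq2m_i\qquad\mbox{and}\qquad0.25\,y\leq S\leq0.6\,y .$$
In that case (\ref{t1}) gives $t(\ell_i/2,W)\geq0.63\,y$ and
$t(\ell_i/100,W)\leq0.23\,y$. So, the coefficient is killed for $\ga=\ga_n$ and
kept for $\ga=1/100$. In particular, for $i$ large,
$$\E[\Err_n(\ga_n)]\geq\alpha_i^2/2\geq\ell_i/(16m_i).$$

It remains to show that $\E[\Err_n(1/100)]\leq C/m_i$. The level $j_i$
contributes at most $1/m_i+C\alpha_i^2/\ell_i\leq C/m_i$. There are at most
$2n_{i-1}$ non-zero coefficients at lower levels, and each contributes at most
$2\var(\hb_\la)+2\E(\eta_{\la,\ga}^2)\leq C\ell_i^2/n$. The non-zero coefficients
at higher levels are outside $\Gamma_n$ and contribute at most
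$2\alpha_{i+1}^2\leq1/m_i$. Finally, consider one of the at most $2n$ zero
coefficients of $\Gamma_n$ supported by $[0,1]$. Given $W$, the variable $S$ is a
sum of $W$ independent symmetric signs. By Hoeffding's inequality and
(\ref{t1}), $\P(\tb_{\la,\ga}\neq0)\leq2n^{-1/100}$. Since
$\E(\hb_\la^4)\leq Cn^{-2}$, these coefficients contribute at most
$Cn^{-1/200}\leq C/m_i$ in total.

\subsection{Proof of Theorem \ref{main}}
We work with $u=\ga\log n$, and we set
$$U=32qL,\qquad\xi=L^{-4/5},\qquad v=\frac{\Psi+L}{n},\qquad\rho=L^4v,$$
where $\Psi$ is the largest mean number of points of $N$ in a finest cell. The
length of a finest cell lies between $1/(2n)$ and $1/n$. So,
\begin{equation}\label{sizes}
\Psi\leq\sqrt n\norm{f}_2,\qquad c_\la^2\leq Cn,\qquad c_\la^2m_\la\leq Cn\Psi,\qquad
\sum_{\la\in\Gamma_n}m_\la\leq CLn\norm{f}_1 .
\end{equation}

Call $x$ \emph{typical} (for $\la$) if $|\sqrt{x_i}-\sqrt{\mu_i}|\leq\sqrt L$ for
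all $i$. Then $|x_i-\mu_i|\leq2\sqrt{Lx_i}+L$ and $W(x)\leq2m+2qL$. By
(\ref{t1}) and (\ref{t2}), a typical $x$ satisfies
\begin{equation}\label{typ}
|S(x)-s|\leq2\sqrt{qLW(x)}+qL\leq\tfrac12\,t(U/2,W(x)),\qquad
t(U,W(x))^2\leq CL(m+L).
\end{equation}
We define the loss on typical vectors and we split it as
$e_\la=e_\la^\up+e_\la^\dn$, where
\begin{align*}
e_\la(u,x)&=(c_\la/n)^2\big(S(x)\indic_{\{x\ \mathrm{kept\ at}\ u\}}-s\big)^2\,
\indic_{\{x\ \mathrm{typical}\}},\\
e^\dn_\la(u,x)&=(c_\la/n)^2\big((S(x)-s)^2-s^2\big)_+\,
\indic_{\{x\ \mathrm{kept\ at}\ u\}}\,\indic_{\{x\ \mathrm{typical}\}} .
\end{align*}
For typical $x$, the term $e_\la^\up(u,x)$ equals $\be_\la^2$ if $x$ is killed,
and $(c_\la/n)^2\min((S(x)-s)^2,s^2)$ if $x$ is kept. Hence $e_\la^\up$ is
non-decreasing in $u$, whereas $e_\la^\dn$ is non-increasing. With
$b_n=\sum_{\la\notin\Gamma_n}\be_\la^2$, set
$$\cE^\up(u)=b_n+\sum_{\la\in\Gamma_n}e_\la^\up(u,X_\la),\qquad
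\cE^\dn(u)=\sum_{\la\in\Gamma_n}e_\la^\dn(u,X_\la),\qquad\cE=\cE^\up+\cE^\dn,$$
and let $R^\up$, $R^\dn$ and $R$ be their expectations. When all the $X_\la$ are
typical, $\cE(\ga\log n)=\Err_n(\ga)$. We record three facts.
\begin{itemize}
\item[(F1)] For $u\leq U$, we have $e_\la(u,x)\leq CLv$. This follows from
(\ref{typ}) and (\ref{sizes}).
\item[(F2)] The function $e_\la(\cdot,x)$ is non-decreasing on $[U/2,\infty)$.
Indeed, by (\ref{typ}), a typical $x$ kept at $U/2$ satisfies
$|s|\geq|S(x)-s|$.
\item[(F3)] The half-line $[0,\infty)$ is a union of at most $n^{3q}$
deterministic intervals on each of which no $e_\la(u,\cdot)$ depends on $u$.
Indeed, typical vectors have coordinates at most $n^2$, and there are only two
vectors $(a_i)$.
\end{itemize}
In particular, $R$ attains its minimum $R^*$ at some $u^*\leq U/2$.

The proof rests on four lemmas. The first two describe how $R^\dn$ and $R^\up$
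vary when $u$ is multiplied by a factor $1+O(\xi)$.

\begin{Lemma}\label{fast}
If $L^{9/10}\leq u\leq U$, then
$R^\dn((1+\xi/2)u)\leq CL\exp(-cL^{1/10})\,R(u)$.
\end{Lemma}
\begin{proof}
Fix $\la$, and let $x$ be a vector of positive probability with
$e_\la^\dn((1+\xi/2)u,x)>0$. We associate with $x$ a much more likely vector $x'$
that has a comparable loss at $u$. Write $S=S(x)$, $W=W(x)$ and $t=t(u,W)$. By
(\ref{t2}), $|S|\geq(1+\xi/5)t$. Since $|S-s|>|s|$, we have
$|S-s|\geq|S|/2\geq t/2$. So, there is an index $i$ with
$|x_i-\mu_i|\geq t/(2q)$.

Let $\kappa=\frac15(1+(2a)^{-1/2})^{-1}$, and let $d$ be the largest power of two
with $d\leq\kappa\xi t$. Since $\xi t\geq2L^{1/10}$ and $\xi\to0$, it follows
from (\ref{kept}) that $1\leq d\leq\min(t/(4q),W/2)$. Let $x'$ be obtained by
moving $x_i$ by $d$ units towards $\mu_i$. Then $x'$ is typical and
$|S(x')-s|\geq|S-s|/2$. By (\ref{t2}) and (\ref{kept}),
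$$t(u,W(x'))\leq t+d\sqrt{u/W}\leq t+d(2a)^{-1/2}\leq(1+\xi/5)t-d\leq|S(x')| .$$
So $x'$ is kept at $u$, and $e_\la^\dn((1+\xi/2)u,x)\leq4e_\la(u,x')$.

If $x_i>\mu_i$, a step from $y$ to $y-1$ multiplies the Poisson probability by
$y/\mu_i$. If $x_i<\mu_i$, a step from $y-1$ to $y$ multiplies it by $\mu_i/y$.
Along our path $|y-\mu_i|\geq t/(4q)$, and the denominators are at most
$x_i+d\leq2W/a^2$. Each factor is therefore at least $1+ct/W$. Since
$t/W\leq1/a$ and $t^2\geq uW$,
$$\frac{\P(X_\la=x')}{\P(X_\la=x)}\geq\exp(c\,dt/W)\geq\exp(c\,\xi u)\geq\exp(cL^{1/10}).$$
Finally, $x$ is determined by $x'$, $i$, the direction of the move and $d$. Since
$d$ is a power of two smaller than $qn^2$, each $x'$ arises at most $CL$ times.
We sum over $x$ and $\la$.
\end{proof}

For the next two lemmas, we need the bound
\begin{equation}\label{floor}
\E\,e_\la^\up(0,X_\la)\geq c\,(c_\la/n)^2\min(s^2,1+m).
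\end{equation}
If $m\leq1$, it follows by considering the event $X_\la=0$. If $m>1$, the
variance of $S(X_\la)$ is at least $a^2m$ and its fourth central moment is at
most $4m^2$. By the Paley--Zygmund inequality, $(S(X_\la)-s)^2\geq a^2m/2$ with
probability at least $a^4/16$. By Lemma \ref{tails}, $X_\la$ is typical with
probability at least $1-2qe^{-L}$, and (\ref{floor}) follows.

\begin{Lemma}\label{slow}
If $L^{9/10}\leq u\leq U/2$, then
$R^\up((1+3\xi)u)\leq(1+CL^{-1/4})R^\up(u)$.
\end{Lemma}
\begin{proof}
Fix $\la$. Let $\mathcal A$ be the set of typical vectors that are kept at $u$
and killed at $(1+3\xi)u$. It is enough to prove that
\begin{equation}\label{goal}
\be_\la^2\,\P(X_\la\in\mathcal A)\leq CL^{-1/4}\,\E\,e_\la^\up(u,X_\la).
\end{equation}
We may assume that $\mathcal A$ is not empty. Applying (\ref{typ}) to one of its
elements gives $s^2\leq CL(m+L)$. By (\ref{floor}), we then have
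$\be_\la^2\leq CL^2\,\E\,e_\la^\up(0,X_\la)$. Let $z=L^{1/10}$, and call $x$
\emph{central} if $|\sqrt{x_i}-\sqrt{\mu_i}|\leq\sqrt z$ for all $i$. By Lemma
\ref{tails}, non-central vectors have total probability at most $2qe^{-z}$. So,
their contribution satisfies (\ref{goal}).

Let $x\in\mathcal A$ be central. We treat the case $S(x)>0$, the other one being
obtained by changing the signs of all the $a_i$. We have $|x|\geq2u$ and
$|\sqrt{|x|}-\sqrt m|\leq\sqrt{qz}$. Hence $m\geq u$, both $|x|$ and $W=W(x)$ are
of order $m$, and $t=t(u,W)$ is of order $\sqrt{um}$. The sum
$P=\sum_{a_i>0}a_ix_i$ satisfies $P\geq t\geq\sqrt{2uW}$ and $P\geq a|x|/2$.
Therefore
$$\sum_{a_i>0}x_i\Big(a_i-a_i^2\sqrt{u/(2W)}\Big)\geq P-\sqrt{uW/2}\geq\frac{a|x|}{4}.$$
Each bracket is at most $1$ and each $x_i$ is at most $|x|$. So, some index $i$
satisfies
\begin{equation}\label{speed}
x_i\geq\frac{a|x|}{4q}\qquad\mbox{and}\qquad a_i-a_i^2\sqrt{u/(2W)}\geq\frac{a}{4q}.
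\end{equation}
Let $\mathcal A_i$ be the set of central $x\in\mathcal A$ with $S(x)>0$ that
satisfy (\ref{speed}). Set
$$J(x)=S(x)-t(u,W(x)),\qquad\kappa=\frac{a}{8q},\qquad
D=\big\lfloor\sqrt{m/z}\big\rfloor,\qquad d=\big\lceil C_0\xi\sqrt{um}\big\rceil .$$
For $x\in\mathcal A_i$, (\ref{t2}) gives $0\leq J(x)<3\xi t\leq\kappa d$,
provided the constant $C_0$ is large enough. Moreover,
$$d/D\leq C\xi\sqrt{uz}\leq CL^{-1/4}.$$
For $0\leq y\leq D$, the ratio $W(x-y\ee_i)/W(x)$ tends to $1$ uniformly. So, by
(\ref{t2}) and (\ref{speed}),
\begin{equation}\label{descent}
J(x-y\ee_i)\leq J(x)-\kappa y,\qquad x\in\mathcal A_i,\quad0\leq y\leq D.
\end{equation}

Let $x\in\mathcal A_i$, let $y$ be an integer in $(d,D]$, and let $x'=x-y\ee_i$.
We have $S(x')\geq t-D>0$ and $J(x')<0$, so $x'$ is killed at $u$. It is typical,
because $\sqrt{x_i}-\sqrt{x_i'}\leq D/\sqrt{x_i}\leq1$. Since $x$ is central and
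$\mu_i\geq cm$, we have $x_i-D\geq\mu_i(1-C\sqrt{z/m})$. Hence
$$\frac{\P(X_\la=x')}{\P(X_\la=x)}\geq\big(1-C\sqrt{z/m}\big)^D\geq c .$$
If two pairs $(x,y)$ give the same $x'$, then (\ref{descent}) and the bounds on
$J$ show that their values of $y$ differ by less than $d$. So, each $x'$ arises
at most $d$ times, and
$$c(D-d)\,\P(X_\la\in\mathcal A_i)\leq d\;\P(X_\la\mbox{ is typical and killed at }u).$$
The last probability, multiplied by $\be_\la^2$, is at most
$\E\,e_\la^\up(u,X_\la)$. Summing over $i$ and over the two signs of $S$ gives
(\ref{goal}).
\end{proof}

The third lemma shows that small values of $u$ are never competitive for a
signal with a small risk. It also shows that high peaks, which make validation
harder, increase the risk of the oracle accordingly.

\begin{Lemma}\label{lower}
We have $R(u)\geq n^{-1/4}$ for all $u\leq L^{9/10}$, and $R^\up(0)\geq v/L^4$.
\end{Lemma}
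\begin{proof}
Let $A_{j,i}f(x)$ be the average of $f$ on the $i$th cell of
$\p_{j,\lfloor2^jx\rfloor}$. These operators have norm at most $2$ on $\L_1$.
When $j\to\infty$, $A_{j,i}f\to f$ in $\L_1$ for continuous compactly supported
functions, hence for all $f\in\L_1$. Since $f\neq0$, there exists $\alpha>0$,
depending on $f$, such that at least $\alpha n$ indices $\la$ of level $j_0$ have
all their means $\mu_i$ in $[\alpha,1/\alpha]$. In particular, $\Psi\geq\alpha$.

For such an index, let $x=y\ee_1$ with $y=\lceil C_1L^{9/10}\rceil$. This vector
is typical and $|S(x)-s|\geq1$. If the constant $C_1$ is large enough, (\ref{t1})
shows that $x$ is kept at every $u\leq L^{9/10}$. So $e_\la(u,x)\geq c/n$. Since
$$\P(X_\la=x)\geq e^{-q/\alpha}\alpha^y/y!=n^{-o(1)},$$
we get $R(u)\geq n^{-o(1)}$, which proves the first claim.

Let $I$ be a finest cell with $n\int_If=\Psi$. Only $CL$ functions $\tp_\la$ with
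$\la\in\Gamma_n$ are non-zero on $I$, and $|\int_I\tp_\la|\leq Cc_\la/n$. We
bound the remaining part of the expansion of $f$ by the Cauchy--Schwarz
inequality and the Riesz property. This gives
$$\Psi\leq C\sqrt{nb_n}+CL\,c_\la|\be_\la|\qquad\mbox{for some }\la\in\Gamma_n .$$
So, either $b_n\geq c\Psi^2/n$, or $c_\la|\be_\la|\geq c\Psi/L$. In the second
case,
$$\be_\la^2\geq\frac{c\Psi^2}{nL^2}\qquad\mbox{and}\qquad
\frac{c_\la^2m}{n^2}\geq\frac{c_\la^2|s|}{n^2}=\frac{c_\la|\be_\la|}{n}\geq\frac{c\Psi}{nL}.$$
By (\ref{floor}), $R^\up(0)\geq c\min(\Psi,\Psi^2)/(nL^2)$ in both cases. Since
$\Psi\geq\alpha$, this exceeds $v/L^4$ for $n$ large.
\end{proof}

The fourth lemma gives the accuracy of the validation step. We write
$\Delta(u)=\Crit(g_{u/\log n})-\min\Crit$.

\begin{Lemma}\label{good}
There is an event $\Omega$ with $\P(\Omega^c)\leq n^{-7}$ on which all the
$X_\la$ are typical, $L^{1/5}\rho/3\leq\tau\leq3L^{1/5}\rho$, and for all
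$u\in[0,U]$,
\begin{equation}\label{approx}
|\cE(u)-R(u)|+\big|\Delta(u)-(R(u)-R^*)\big|\leq C\Big(\frac{R(u)}{L}+\rho\Big).
\end{equation}
\end{Lemma}
\begin{proof}
Let $Y_\la$ be the vector of restored counts, and let
$\cE'(u)=b_n+\sum_{\la\in\Gamma_n}e_\la(u,Y_\la)$. Here $e^{9qL\e}\leq1+C/L$. By
Lemma \ref{tails} and Proposition \ref{restore}, each of $X_\la$ and $Y_\la$
fails to be typical with probability at most $Cm_\la n^{-10}$. We use
(\ref{sizes}) to sum these bounds, and we treat the counts of $N$ in the finest
cells in the same way. Outside an event of probability $n^{-8}$, all these
vectors and counts are typical and $\card(N)\leq n^2$. Then
$\hat\Psi\leq2\Psi+2L$ and $\Psi\leq2\hat\Psi+2L$, which gives the bounds on
$\tau$. Moreover, $\cE'(u)=\norm{g_{u/\log n}-\be}_{\ell_2}^2$ for all $u$.

By (F1), we can apply Proposition \ref{restore} to $e_\la(u,\cdot)/(CLv)$.
Summing over $\la$, we get
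$$|\E\,\cE'(u)-R(u)|\leq C(R(u)/L+v).$$
Next, split $\Gamma_n$ into $CL$ families, in each of which the $\p_\la$ have
disjoint supports. Let $\Sigma$ be the sum of the $e_\la(u,X_\la)$, or of the
$e_\la(u,Y_\la)$, over one family. Its terms are independent and lie in
$[0,CLv]$. By Bernstein's inequality, with probability at least $1-2e^{-y}$,
$$|\Sigma-\E\Sigma|\leq C\sqrt{Lvy\,\E\Sigma}+CLvy\leq\E\Sigma/L+CL^2vy .$$
We take $y=(3q+10)\log n$, we use (F3), and we sum over the families. Outside an
event of probability $n^{-8}$, for all $u\leq U$,
\begin{equation}\label{conc}
|\cE(u)-R(u)|+|\cE'(u)-R(u)|\leq C(R(u)/L+\rho).
\end{equation}

Finally, let $h$ be a finite sequence supported by $\Gamma_n$. The function
$\sum_\la h_\la\p_\la$ is constant on each finest cell, and the average of $f$ on
such a cell is at most $2\Psi$. So $Z_b(h)$ has mean $\langle h,\be\rangle$ and
$$\var(Z_b(h))\leq\frac{2B\Psi}{(1-p)n}\Big\lVert\sum_\la h_\la\p_\la\Big\rVert_2^2
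\leq CL^3v\norm{h}_{\ell_2}^2 .$$
If $\card(N')\leq n^2$, at most $CLn^2$ vectors $Y_\la$ are non-zero, so there
are at most $n^3$ distinct sequences $g_\ga$. We apply Lemma \ref{mom}
conditionally on $N'$ and $(Y_\la)$, with $\theta=1/L$. Outside a further event
of probability $n^6e^{-B/8}\leq n^{-8}$,
$$\Big|\Crit(g_{u/\log n})-\Big(\cE'(u)-\min_{[0,U]}\cE'\Big)\Big|\leq\cE'(u)/L+C\rho .$$
By (\ref{conc}), both $|\min_{[0,U]}\cE'-R^*|$ and $|\min\Crit|$ are at most
$C(R^*/L+\rho)$. Since $R^*\leq R(u)$, we obtain (\ref{approx}).
\end{proof}

We can now prove Theorem \ref{main}. Let $\hat u=\hat\ga\log n$ and
$\check u=\check\ga\log n$. By (\ref{crude}), the variables $\Err_n(\ga)$ and
$\cE(u)$ are all bounded by $2\norm{\be}_{\ell_2}^2+C\card(N)^2/n$. By the
Cauchy--Schwarz inequality, the event $\Omega^c$ contributes at most $n^{-2}$ to
each expectation below. This is negligible, since
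$R^*\geq R^\up(0)\geq1/(nL^3)$ by Lemma \ref{lower}. On $\Omega$, (F2) gives
$\inf_\ga\Err_n(\ga)=\min_{[0,U]}\cE$. We distinguish two cases.

\paragraph{First case: $R^*\geq L^{2/5}\rho$.} The selected value is always
admissible. So, on $\Omega$, we have $\Delta(\hat u)\leq\tau\leq3L^{-1/5}R^*$.
By (\ref{approx}), first $R(\hat u)$ and then $\cE(\hat u)$ are at most
$(1+CL^{-1/5})R^*$. Also by (\ref{approx}),
$\min_{[0,U]}\cE\geq(1-CL^{-2/5})R^*$. The result follows by taking expectations.

\paragraph{Second case: $R^*<L^{2/5}\rho$.} Define the deterministic value
$$u_0=\inf\{u\geq0:\ R(u)\leq L\rho\}.$$
By (\ref{sizes}), $L\rho<n^{-1/4}$. So Lemma \ref{lower} gives
$L^{9/10}\leq u_0\leq u^*\leq U/2$. In particular,
$R^\up(u_0)\leq R^\up(u^*)\leq R^*$. Choose $u'\in[u_0,(1+\xi/3)u_0]$ with
$R(u')\leq L\rho$. By Lemmas \ref{fast} and \ref{lower},
$$R^\dn((1+\xi)u_0)\leq R^\dn((1+\xi/2)u')\leq CL^6v\exp(-cL^{1/10})\leq R^\up(u_0)/L .$$
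Together with Lemma \ref{slow}, this gives
\begin{equation}\label{window}
R^\up((1+3\xi)u_0)+R^\dn((1+\xi)u_0)\leq(1+CL^{-1/4})R^\up(u_0).
\end{equation}

Let $\mathcal I=[(1+\xi)u_0,(1+\xi)^2u_0]$, which is included in $[0,U]$. By
monotonicity, the left-hand side of (\ref{window}) bounds $R$ on $\mathcal I$.
So, on $\Omega$, (\ref{approx}) shows that for all $u\in\mathcal I$,
$$\Delta(u)\leq C(L^{-1/4}R^*+\rho)\leq CL^{3/20}\rho<\tau .$$
For $u<u_0$, we have $R(u)>L\rho$, and (\ref{approx}) gives
$\Delta(u)\geq L\rho/2>\tau$. Thus every point of $\mathcal I$ is admissible and
no point below $u_0$ is. It follows that $\check u\in[u_0,(1+\xi)u_0]$, and that
$\hat u=(1+\xi)\check u$ belongs to $\mathcal I$. Therefore, on $\Omega$,
$$\Err_n(\hat\ga)\leq\cE^\up((1+3\xi)u_0)+\cE^\dn((1+\xi)u_0),$$
and (\ref{window}) yields
\begin{equation}\label{upper}
\E[\Err_n(\hat\ga)]\leq(1+CL^{-1/4})R^\up(u_0)+n^{-2}.
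\end{equation}

It remains to bound the oracle from below. On $\Omega$, for $u<u_0$,
(\ref{approx}) gives $\cE(u)\geq L\rho/2\geq\cE(u^*)$. So, the minimum of $\cE$
is attained on $[u_0,U]$, where $\cE\geq\cE^\up(u_0)$. Hence
$$\E\Big[\inf_{\ga\geq0}\Err_n(\ga)\Big]\geq\E\big[\cE^\up(u_0)\indic_\Omega\big]
\geq R^\up(u_0)-n^{-2}.$$
Comparing with (\ref{upper}) completes the proof of Theorem \ref{main}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Appendix: Technical tools}\label{tools}
\subsection{Deviations of Poisson variables}
\begin{Lemma}\label{tails}
Let $X$ be a Poisson variable with mean $m$. For every $z>0$,
$$\P\big(|\sqrt X-\sqrt m|>\sqrt z\big)\leq2e^{-z},\qquad\mbox{and}\qquad
\P\big(|\sqrt X-\sqrt m|>\sqrt L\big)\leq2\min(1,m)^2e^{-L}.$$
\end{Lemma}
\begin{proof}
The first bound follows from Chernoff's inequality, since
$x\log(x/m)-x+m\geq(\sqrt x-\sqrt m)^2$. It gives the second one if $m\geq1$. If
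$m<1$, the second event implies $X\geq L+1$, which has probability at most
$m^{L+1}/(L+1)!\leq m^2e^{-L}$.
\end{proof}

\subsection{Proof of Proposition \ref{restore}}
We may discard the coordinates with $\mu_i=0$. Consider the pure birth process on
$\NN$ with rate $b(x)=x\indic_{\{x\geq4L\}}$. Started below $4L$, it does not
move. Started from $x\geq4L$, it is a Yule process, and its value at time $\e$ is
a sum of $x$ independent geometric variables with parameter $p$. So, restoration
consists in running this process for a time $\e$. Let $(P_t)$ be the semigroup
of $K$ independent copies. Let $\E_t$ denote the expectation when $X$ has
independent Poisson coordinates with means $\nu_i=e^{-t}\mu_i$, and set
$$\phi_t=P_t\phi,\qquad F(t)=\E_t\,\phi_t(X).$$
Then $F(0)=\E\phi(X)$ and $F(\e)=\E\phi(Y)$. We have $0\leq\phi_t\leq1$, and the
backward equation gives $|\partial_t\phi_t(x)|\leq|x|$. So, we may differentiate
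term by term:
$$F'(t)=\sum_{i=1}^K\E_t\Big[\big(b(X_i)-\nu_i\big)\big(\phi_t(X+\ee_i)-\phi_t(X)\big)\Big].$$
We use the identity $\nu_i\,\E_t[G(X+\ee_i)]=\E_t[X_iG(X)]$ (see \cite{hud}) to
remove the increments of $\phi_t$. This gives
$F'(t)=\sum_i\E_t[\phi_t(X)D(X_i,\nu_i)]$, where
$$D(x,\nu)=\frac{x\,b(x-1)}{\nu}-x-b(x)+\nu=
\begin{cases}
\nu-x-b(x)&\mbox{if }x\leq4L,\\[2pt]
\big((x-\nu)^2-x\big)/\nu&\mbox{if }x>4L.
\end{cases}$$

Suppose that $|\sqrt x-\sqrt\nu|\leq\sqrt L$. If $x\leq4L$, then $\nu\leq9L$. If
$x>4L$, then $x\leq4\nu$, so that
$(x-\nu)^2\leq L(\sqrt x+\sqrt\nu)^2\leq9L\nu$. In both cases,
$|D(x,\nu)|\leq9L$.

To handle the other values, note that $\E_t[((X_i-\nu_i)^2-X_i)^2]=2\nu_i^2$.
Hence $(\E_tD(X_i,\nu_i)^2)^{1/2}\leq\sqrt2+\nu_i+8L$. By the Cauchy--Schwarz
inequality and Lemma \ref{tails},
$$\E_t\Big[|D(X_i,\nu_i)|\indic_{\{|\sqrt{X_i}-\sqrt{\nu_i}|>\sqrt L\}}\Big]
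\leq\sqrt2\,(\sqrt2+\nu_i+8L)\min(1,\nu_i)e^{-L/2}\leq18L\mu_in^{-10}.$$
Since $0\leq\phi_t\leq1$, we obtain $|F'(t)|\leq9KL(F(t)+r)$. Integrating the
derivative of $\log(F+r)$ over $[0,\e]$ proves the proposition.

\subsection{Comparison by medians}
The following lemma is a form of the standard median-of-means argument
\cite{ll,lm}.
\begin{Lemma}\label{mom}
Let $\mathcal G$ be a deterministic set of at most $M$ elements of a Hilbert
space, and let $f$ belong to this space. Assume that $Z_1,\dots,Z_B$ are
independent and that, for every difference $h$ of two elements of $\mathcal G$,
$$\E Z_b(h)=\langle h,f\rangle,\qquad\var(Z_b(h))\leq\sigma^2\norm{h}^2 .$$
Set $d_g=\norm{g-f}$ and $d=\min_{g\in\mathcal G}d_g$. With probability at least
$1-M^2e^{-B/8}$, for all $g\in\mathcal G$ and $\theta\in(0,1]$,
$$\big|\Crit(g)-(d_g^2-d^2)\big|\leq\theta d_g^2+20\sigma^2/\theta .$$
\end{Lemma}
\begin{proof}
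By Chebyshev's inequality, $Z_b(h)$ is farther than $2\sigma\norm{h}$ from its
mean with probability at most $1/4$. By Hoeffding's inequality, the same happens
to the median with probability at most $e^{-B/8}$. So, with the stated
probability, for all $g$ and $g'$, the expression between braces in (\ref{crit})
is within $4\sigma(d_g+d_{g'})$ of $d_g^2-d_{g'}^2$. Choosing $g'$ with
$d_{g'}=d$ gives $\Crit(g)\geq d_g^2-d^2-8\sigma d_g$. For $y\geq d$, we have
$y^2-4\sigma y\geq d^2-4\sigma d-4\sigma^2$. Applied to $y=d_{g'}$, this gives
$\Crit(g)\leq d_g^2-d^2+8\sigma d_g+4\sigma^2$. It remains to use
$8\sigma d_g\leq\theta d_g^2+16\sigma^2/\theta$.
\end{proof}

\end{document}
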